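\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks
\begin{document}
\title[Small gaps up to the mean spacing]{Small gaps of GOE up to the mean spacing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many of the small gaps of GOE obey the Poisson law. On the window $[0,L]$, the total variation distance between the gaps normalized by $n$ and the Poisson limit of Feng, Tian and Wei has the exact order $\min(1,L^3/n)$. Hence the $k$ smallest gaps follow the limit law if and only if $k=o(n^{2/3})$. With the exact intensity, the Poisson law holds if and only if $k=o(n)$, and we prove this for the Gaussian $\beta$-ensemble with every $\beta>0$. On a window containing $k$ gaps on average the error is $O(k/n)$, which is optimal for GOE and GUE.
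\end{abstract}

\section{Introduction}

The smallest gaps between the eigenvalues of a random matrix come from rare local events, so they are expected to be Poisson. This has been confirmed for many models when the number of gaps stays bounded. The subject of this article is how far the Poisson law persists when that number grows with the dimension. We first recall what is known.

For determinantal processes, Poisson limits for the smallest gaps are due to Vinson \cite{V}, Soshnikov \cite{So} and Ben Arous--Bourgade \cite{BB}, and Figalli--Guionnet \cite{FG} treated several-matrix models. Beyond the determinantal case, Feng--Wei \cite{FW} settled the circular $\beta$-ensemble for integer $\beta$, and Xu \cite{X} recently extended their theorem to all $\beta>0$. The result for GOE is due to Feng--Tian--Wei \cite{FTW}. Feng--Li--Yao \cite{FLY} proved it for GSE and gave another proof for GOE. Universality for Wigner matrices, with quantitative comparisons to the Gaussian ensembles, is studied in \cite{B,LLM,Z}. The Poisson limit theorems in these papers concern windows that contain a bounded number of gaps on average.

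Let $\lambda_1<\dots<\lambda_n$ be the eigenvalues of GOE, with density proportional to $e^{-\sum\lambda_i^2/2}\prod_{i<j}(\lambda_j-\lambda_i)$, and let
$$\chi^{(n)}=\sum_{i=1}^{n-1}\delta_{n(\lambda_{i+1}-\lambda_i)}.$$
The main theorem of \cite{FTW} states that $\chi^{(n)}$ converges to the Poisson process $\chi$ on $\R_+$ with intensity $\frac14u\,du$. Our first result gives the exact order of the error on every window $[0,L]$ with $L\ge1$. Here $\dtv$ is the total variation distance between the laws of two point processes.

\begin{thm}\label{thm1}
There are constants $c,C,n_0>0$ such that for all $n\ge n_0$ and $L\geq 1$,
$$c\min\Big(1,\frac{L^3}n\Big)\le \dtv\big(\chi^{(n)}|_{[0,L]},\,\chi|_{[0,L]}\big)\le C\min\Big(1,\frac{L^3}n\Big).$$
\end{thm}

The failure at $L\asymp n^{1/3}$ is caused only by the shape of the intensity. The Poisson property itself lasts up to the mean spacing, and this holds at every temperature. Fix $\beta>0$ and consider G$\beta$E with the density
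\begin{equation}\label{dens}
p(x)=\frac1{\mathcal Z}\,e^{-\beta|x|^2/(4n)}\prod_{i<j}(x_j-x_i)^\beta
\quad\text{on }\W=\{x_1<\dots<x_n\}.
\end{equation}
In this normalization the mean spacing in the bulk is of order one, and GOE is the case $\beta=1$, $x=\sqrt{2n}\,\lambda$. Put
$$g_j=x_{j+1}-x_j,\qquad \xi_s=\sum_{j:\,g_j\le s}\delta_{g_j},\qquad \nu_n(s)=\E\,\#\{j:g_j\le s\}.$$
We will see that $\nu_n(s)\asymp ns^{\beta+1}$ for $s\le1$. Let $\Pi_s$ be the law of the Poisson process with the same intensity as $\xi_s$, and let $D_n(s)=\dtv(\xi_s,\Pi_s)$. This is a nondecreasing function of $s$.

\begin{thm}\label{thm2}
For every $\beta>0$ there are $c,C>0$ such that for all $n\ge4$ and $0<s\le1$,
\begin{equation}\label{main}
c\,s^{6\beta+4}\le D_n(s)\le C\,s^{\beta+1}.
\end{equation}
In particular, $D_n(s_n)\to0$ if and only if $s_n\to0$. If $\beta\in\{1,2\}$ and $ns^{\beta+1}\ge1$, then also $D_n(s)\ge c\,s^{\beta+1}$.
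\end{thm}

The two theorems give sharp thresholds for the ordered gaps $g_{(1)}<g_{(2)}<\cdots$.

\begin{cor}\label{cor}
Let $\pi_1<\pi_2<\cdots$ be the points of a Poisson process of rate one on $\R_+$, and let $k=k_n\le n-1$.

(a) For GOE, the total variation distance between $(ng_{(i)}^2/16)_{i\le k}$ and $(\pi_i)_{i\le k}$ tends to zero if and only if $k=o(n^{2/3})$.

(b) For every $\beta>0$, the total variation distance between $(\nu_n(g_{(i)}))_{i\le k}$ and $(\pi_i)_{i\le k}$ tends to zero if and only if $k=o(n)$.
\end{cor}

The variable $ng_{(i)}^2/16$ is the square of the normalized gap $\tau_i^n$ in \cite[Corollary 1]{FTW}.

\subsection{Remarks}
When $s\to0$ slowly, there are many runs of consecutive gaps shorter than $s$. So successive small gaps cannot be discarded as in \cite{FTW,FW,X}, and we do not use the method of moments. Instead we construct a move that closes one gap and keeps all other small gaps fixed. It expresses the conditional intensity of $\xi_s$ through a sum of $n$ almost local terms, whose variance is $O(n)$. The Poincar\'e inequality on Poisson space then gives $D_n(s)\le Cs^{(\beta+1)/2}$. A second application of that inequality shows that $\xi_s$ carries little information about such sums, and this doubles the exponent.

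Several ingredients come from earlier work. Conditional (Papangelou) intensities are used for Poisson approximation in \cite{SS,DV}. The proof of Lemma \ref{crowd} adapts the loop equation argument of Bourgade--Mody--Pain \cite{BMP}. The convexity of the log-gas along differences of particles was used for gap statistics by Erd\H os--Schlein--Yau \cite{ESY}; see also \cite{J} for the log-concavity of gaps. The sharp lower bounds use test functions in the manner of Barbour--Hall \cite{BH}.

For $\beta\notin\{1,2\}$ we obtain the exact range of the Poisson law, but not a lower bound that matches the rate $s^{\beta+1}$. We expect this rate to be optimal for all $\beta$. The only missing input is the inequality $K(0,0)\le-cn$ in the proof of Lemma \ref{neg}, together with the continuity estimate there when $\beta<1$.

The article is arranged as follows. Section \ref{pre} collects the quoted results and some properties of the gap densities. Section \ref{loc} bounds the local density of particles. Section \ref{close} constructs the move, and Section \ref{sums} estimates sums of local functions. Section \ref{upper} proves the upper bound in \eqref{main}. Section \ref{pair} studies the correlation of two small gaps, and Section \ref{last} completes the proofs.

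\section{Preliminaries}\label{pre}

In this section we state the results that we quote, and then introduce the densities of one and two gaps. Throughout, $n\ge4$, the positive constants $c,C$ depend only on $\beta$, and $g_0=g_n=+\infty$. We write $\|\cdot\|_q$ for the norm of $L^q(\PP)$, $\partial_h$ for the derivative in $x$ along $h\in\R^n$, and $\langle i\rangle=1+|i|$.

The Hessian of $-\log p$ is positive definite and dominates $\beta\mathcal E$, where
$$\mathcal E(h)=\sum_{i<l}\frac{(h_l-h_i)^2}{(x_l-x_i)^2}.$$
Suppose that $G\in C^1(\W)\cap L^4(\PP)$ and $|\partial_hG|\le U(x)\mathcal E(h)^{1/2}$ for all $h$. The Brascamp--Lieb inequality \cite{BL} (see \cite{BoL} for convex domains) gives $\Var G\le\beta^{-1}\E U^2$. Applying it also to $(G-\E G)^2$, we get
\begin{equation}\label{BL}
\|G-\E G\|_4\le C\|U\|_4 .
\end{equation}

By \cite{DE}, $x$ has the law of the spectrum of $\sqrt{n/\beta}$ times a symmetric tridiagonal matrix with independent entries, $N(0,2)$ on the diagonal and $\chi_{\beta(n-1)},\dots,\chi_\beta$ next to it. The modulus of each entry is at most $\sqrt{\beta n}$ plus a variable with bounded fourth moment. Therefore
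\begin{equation}\label{max}
X=\max_i|x_i|\quad\text{satisfies}\quad \E X^4\le Cn^4 .
\end{equation}

A Poisson process $\eta$ with law $\Pi$ and intensity $\mu(u)du$ satisfies the Mecke formula and the Poincar\'e inequality \cite[Theorems 4.1 and 18.7]{LP}: for $H\ge0$ and $\phi\in L^2(\Pi)$,
\begin{align}
\E_\Pi\sum_{u\in\eta}H(u,\eta)&=\int\E_\Pi H(u,\eta+\delta_u)\,\mu(u)du,\label{mecke}\\
\Var_\Pi\phi&\le\int\E_\Pi\big(\phi(\eta+\delta_u)-\phi(\eta)\big)^2\mu(u)du.\label{poinc}
\end{align}

For GOE we use two facts from \cite{FTW}. Let $\mathcal Z_{n_1,n_2}$ be the integral over $\R^{n_1+n_2}$ of $e^{-\sum q_i\lambda_i^2/2}\prod_{i<j}|\lambda_i-\lambda_j|^{q_iq_j}$, where $n_1$ of the charges $q_i$ equal $1$ and $n_2$ equal $2$. Then \cite[Lemma 1]{FTW}
\begin{equation}\label{part}
\mathcal Z_{n-2k,k}=4^{-k}\mathcal Z_{n,0}.
\end{equation}
Next, if $\Theta(y)$ is $e^{-y^2/(4n)}$ times a real-rooted polynomial of degree $n-2$, then \cite[Lemma 9]{FTW} gives, after rescaling,
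\begin{equation}\label{bern}
\int_\R\Theta'(y)^2dy\le\int_\R\Theta(y)^2dy .
\end{equation}

Now use $(x_1,g_1,\dots,g_{n-1})$ as coordinates. We write $\E[H\delta_u(g_j)]$ for the integral of $Hp$ over $\{g_j=u\}$ in the remaining coordinates, and similarly for two gaps. For $i\ne j$ let
$$m(u)=u^{-\beta}\sum_j\E[\delta_u(g_j)],\qquad m_{ji}(u,v)=(uv)^{-\beta}\E[\delta_u(g_j)\delta_v(g_i)].$$
By dominated convergence these functions are continuous on $\{u,v\ge0\}$. The intensity of the gaps is $\mu(u)=u^\beta m(u)>0$. Define
$$K(u,v)=\sum_{i\ne j}m_{ji}(u,v)-m(u)m(v)=K_0(u,v)+(u+v)^\beta A(u,v),$$
where $(u+v)^\beta A=\sum_{|i-j|=1}m_{ji}$ is the contribution of adjacent gaps. For bounded functions $\phi_1,\phi_2$ on $[0,s]$,
\begin{equation}\label{cov}
\Cov\big(\xi_s(\phi_1),\xi_s(\phi_2)\big)=\int\phi_1\phi_2\,\mu\,du+\iint\phi_1(u)\phi_2(v)(uv)^\beta K(u,v)\,du\,dv .
\end{equation}
The first term on the right is the covariance under $\Pi_s$.

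\begin{lem}\label{shape}
(a) The function $m$ is nonincreasing, and $A$ is nonincreasing in each variable.

(b) For fixed $n$ and $v>0$ there is an even polynomial $Q$ such that $K_0(u,v)=Q(u)+O(u^{2\beta})$ as $u\to0$.
\end{lem}

\begin{proof}
Let $y$ be the midpoint of the gap of length $u$, and let $x'$ be the increasing list of the other $n-2$ particles. Then
\begin{equation}\label{mid}
m(u)=\int p_*(y,x')\,e^{-\beta u^2/(8n)}\prod_l\big((x'_l-y)^2-u^2/4\big)_+^\beta\,dy\,dx',
\end{equation}
where $p_*=\mathcal Z^{-1}e^{-\beta(2y^2+|x'|^2)/(4n)}\prod_{i<l}(x'_l-x'_i)^\beta$. Thus $m$ is nonincreasing.

For $|i-j|\ge2$, the function $v^\beta m_{ji}(u,v)$ is the integral of the same integrand over a region that does not depend on $u$. The function $t\mapsto(a-t)_+^\beta$ has a Taylor expansion at $0$ of degree $\lceil\beta\rceil-1$, with coefficients $O(1+a^\beta)$ and remainder $O(t^\beta)$, uniformly in $a>0$. Taking $t=u^2/4$ and integrating proves (b).

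For $A$, integrate over the barycenter of the three particles $x_j,x_{j+1},x_{j+2}$ and over the other particles. The integrand depends on the two gaps only through $\exp(\phi(x_j)+\phi(x_{j+1})+\phi(x_{j+2}))$. Here $\phi(t)=\beta\sum_l\log|t-x_l|-\beta t^2/(4n)$ on $(x_{j-1},x_{j+3})$, the sum runs over the other particles, and $\phi=-\infty$ outside this interval. If $g_j$ increases with $g_{j+1}$ and the barycenter fixed, the three particles have velocities $(-\frac23,\frac13,\frac13)$. The integrand does not increase, because $\phi$ is concave. The same holds for $g_{j+1}$.
\end{proof}

\section{Local density of particles}\label{loc}

In this section we control the crowding of the particles near $x_j$, measured by
$$R_j=1+\max_l\big(|l-j|-8|x_l-x_j|\big)\ge1 .$$

\begin{lem}\label{crowd}
There is $\gamma=\gamma(\beta)>0$ such that $W_j=e^{\gamma R_j^2}$ satisfies $\E\sum_jW_j^{16}\le Cn$.
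\end{lem}

\begin{proof}
Let $N(y,t)=\#\{i:|x_i-y|\le t/4\}$. We first show that
\begin{equation}\label{tail}
\PP(N(y,t)\ge t)\le Ce^{-ct^2}\qquad(y\in\R,\ t\ge1).
\end{equation}
Put $\eta=t/4$, $z=y+\mathrm i\eta$, $S=\sum_i(x_i-z)^{-1}$ and $P=S^2+zS/n+1$. Write $P=(S-\zeta_1)(S-\zeta_2)$. Since $\zeta_1\zeta_2=1$ and $\im(\zeta_1+\zeta_2)<0$, we can label the roots so that $|\zeta_1|<1$ and $\im\zeta_2<0$. With $a_k=|S-\zeta_k|$, we have $\im S\le a_2$ and $\im S\le a_1+|\zeta_1|$. Also $|\zeta_1|a_2\le|P|+3$: this is clear if $a_1\ge1$, and otherwise $|\zeta_1|a_2\le|\zeta_1S|+1\le3$. Since $|2S+z/n|\le a_1+a_2$, it follows that
\begin{equation}\label{alg}
\im S\le1+|P|^{1/2},\qquad |2S+z/n|\im S\le3(1+|P|).
\end{equation}

Integrate by parts against the symmetrized density, with the vector field $(H/(x_i-z))_i$, where $H=P^{q-1}\bar P^q$ and $q\ge1$ is an integer. This gives
$$\frac\beta2\E[HP]=\Big(\frac\beta2-1\Big)\E\sum_i\frac H{(x_i-z)^2}+\E\sum_i\frac{\partial_{x_i}H}{x_i-z}.$$
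We have $\sum_i|x_i-z|^{-2}=\im S/\eta$ and $|\partial_{x_i}H|\le2q|P|^{2q-2}|2S+z/n||x_i-z|^{-2}$. So \eqref{alg} yields
$$\E|P|^{2q}\le C\eta^{-1}\E\big[|P|^{2q-1}(1+|P|)\big]+Cq\eta^{-2}\E\big[|P|^{2q-2}(1+|P|)\big].$$
If $\|P\|_{2q}>1/2$, H\"older's inequality turns this into $1\le C(\eta^{-1}+q\eta^{-2})$. That is false for large $\eta$ and $q=\lfloor c\eta^2\rfloor$ with $c$ small. For this $q$ we therefore have $\PP(|P|\ge1)\le4^{-q}$. Finally, $N(y,t)\ge t$ implies $\im S\ge2$, and hence $|P|\ge1$. This proves \eqref{tail}.

For $k\in\mathbb Z$, let $M_k$ be the largest integer $t\ge0$ with $N(k,t)\ge t$. By \eqref{tail}, $\E e^{cM_k^2}\le C$. The interval $[k,k+1)$ contains at most $M_k+3$ particles. If $x_j$ lies in it, $t=|l-j|\ge8$ and $|x_l-x_j|\le t/8$, then $N(k,t)\ge t$. Hence $R_j\le M_k+8$. For small $\gamma$, the Cauchy--Schwarz inequality and \eqref{max} give
$$\E\sum_jW_j^{16}\le\sum_k\PP(X\ge|k|-1)^{1/2}\big\|(M_k+3)e^{16\gamma(M_k+8)^2}\big\|_2\le Cn. \qedhere$$
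\end{proof}

\section{Closing a gap}\label{close}

In this section we construct the move that creates one small gap, and we estimate its weight.

Let $r=1/48$. Fix a smooth function $\theta$ with values in $[0,1]$, equal to $0$ on $[0,2r]$ and to $1$ on $[3r,\infty]$. Let $\eps=\eps(\beta)\in(0,r/2]$ be a constant, to be chosen in Lemma \ref{est}. Let $\psi$ be a smooth probability density with compact support in $(\eps,2\eps)$.

Let $I_j$ be the set of triples $\alpha=(a,j,b)$ with $1\le a\le j<b\le n$. To $\alpha$ we attach the block $B=\{a,\dots,b\}$ and the vector $e\in\R^n$ with
$$e_i=-\frac{b-j}{b-a+1}\quad(a\le i\le j),\qquad e_i=\frac{j-a+1}{b-a+1}\quad(j<i\le b),$$
and $e_i=0$ for $i\notin B$. Note that $\sum e_i=0$. The map
$$T_\alpha^tx=x+(t-g_j)e$$
sets the $j$-th gap to $t$, and the only other gaps that it changes are $g_{a-1}$ and $g_b$. The weights
$$w_\alpha=\theta(g_{a-1})\theta(g_b)\prod_{a\le i<b,\ i\ne j}(1-\theta(g_i))$$
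satisfy $\sum_{\alpha\in I_j}w_\alpha=1$, by telescoping on each side of $j$. For $0<u\le\eps$ define
$$\Lambda_{\alpha,u}(x)=u^\beta F_{\alpha,u}(x)=\psi(g_j)\,w_\alpha(T^u_\alpha x)\,\frac{p(T^u_\alpha x)}{p(x)},$$
and put $F_{j,u}=\sum_{\alpha\in I_j}F_{\alpha,u}$, $F_u=\sum_jF_{j,u}$ and $\Lambda_u=u^\beta F_u$. The function $F_{\alpha,u}$ vanishes outside the relatively closed set
$$\mathcal A_\alpha=\{x\in\W:\ \eps\le g_j\le2\eps,\ \ g_{a-1},g_b\ge r,\ \ g_i\le3r\text{ for }a\le i<b\}.$$
On this set $T^u_\alpha$ enlarges $g_{a-1}$ and $g_b$. Consequently,
\begin{equation}\label{add}
\xi_s(T_\alpha^ux)=\xi_s(x)+\delta_u\qquad\text{if }F_{\alpha,u}(x)\ne0\text{ and }u\le s\le\eps .
\end{equation}

\begin{lem}\label{ident}
For $0<u,v\le\eps$, $H\ge0$ and $i\ne j$,
\begin{align}
\E[H\delta_u(g_j)]&=\sum_{\alpha\in I_j}\E[\Lambda_{\alpha,u}\,H\circ T_\alpha^u],\label{id1}\\
m_{ji}(u,v)&=\sum_{\alpha\in I_i}\E[F_{\alpha,v}\,F_{j,u}\circ T_\alpha^v].\label{id2}
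\end{align}
In particular $m(u)=\E F_u$. For $i=j$ the right side of \eqref{id2} is zero.
\end{lem}

\begin{proof}
In the integral over $\{y\in\W:g_j(y)=u\}$, insert $1=\sum_\alpha w_\alpha(y)\int\psi(t)dt$ and substitute $x=T_\alpha^ty$. This is a shear with Jacobian one, and $y=T^u_\alpha x$. If $w_\alpha(y)\psi(t)\ne0$, the two gaps bordering the block are at least $2r$ and lose at most $r$, so $x\in\W$. Conversely, $T^u_\alpha x\in\W$ whenever $x\in\W$ and $\psi(g_j)\ne0$. This proves \eqref{id1}.

Now do the same inside the hyperplane $\{g_i=v\}$. Since $v<r$, triples with $i\in\{a-1,b\}$ contribute to neither side, and the other shears preserve $g_i$. Hence $\E[\delta_u(g_j)\delta_v(g_i)]=u^\beta\E[F_{j,u}\delta_v(g_i)]$, and \eqref{id1} gives \eqref{id2}. The last claim holds because $\psi(v)=0$.
\end{proof}

We record the geometry of a block. Let $\alpha\in I_j$, $x\in\mathcal A_\alpha$, $R=R_j(x)$ and $z=T_\alpha^tx$ with $0\le t\le g_j$. For $i\in B$ we have $|i-j|\le R+8|x_i-x_j|\le R+|i-j|/2$. Thus
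\begin{equation}\label{geo1}
|i-j|\le2R,\qquad|z_i-z_j|\le|x_i-x_j|\le R/8\qquad(i\in B).
\end{equation}
Each particle moves by at most $r$. So for $i\in B$ and $l\notin B$,
\begin{equation}\label{geo2}
|z_l-z_i|\ge\max\Big(r,\frac{|x_l-x_i|}2\Big),\qquad 8|x_l-x_i|\ge|l-j|-2R,\qquad\frac1{|z_l-z_i|}\le\frac{CR}{|l-i|},
\end{equation}
where the third bound follows from the first two and \eqref{geo1}. For every index $k$ we also have
\begin{equation}\label{geo3}
R_k(z)\le R_k(x)+1,\qquad W_k(z)\le CW_k(x)^{3/2}.
\end{equation}

Next we define local sums. Let
$$d_j=\min(g_{j-1},g_{j+1},1),\qquad\Gamma_i(h)=\sum_{l\ne i}\frac{|h_l-h_i|}{|l-i|\,|x_l-x_i|},$$
and let $\omega:(0,1]\to[0,1]$ be nonincreasing. A sum $G=\sum_{j=1}^{n-1}G_j$ with $G_j\in C^1(\W)$ is called \emph{$\omega$-local} if
\begin{equation}\label{local}
|G_j|\le C\omega(d_j)W_j,\qquad|\partial_hG_j|\le C\omega(d_j)W_j\sum_{|i-j|\le2R_j}\Gamma_i(h).
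\end{equation}
It is called \emph{local} if this holds with $\omega\equiv1$. Put $k_0=\lfloor\beta\rfloor+1$.

\begin{lem}\label{est}
If $\eps$ is small enough, then $F_{j,u}(x)$ extends smoothly to $u=0$, and the following hold uniformly in $u\le\eps$.

(a) The sum $\partial_u^kF_u$ is local for each integer $0\le k\le\beta$.

(b) $F_{j,u}\le C(d_j+u)^\beta W_j$.

(c) The sum $u^{-\beta}\big(F_u-\sum_{k\le\beta}\frac{u^k}{k!}\partial_u^kF_0\big)$ is $\omega$-local with $\omega(d)=\min(1,u/d)^{k_0-\beta}$.
\end{lem}

\begin{proof}
Let $x\in\mathcal A_\alpha$, $R=R_j$ and $y=T_\alpha^ux$. From \eqref{dens},
\begin{equation}\label{fac}
F_{\alpha,u}=\psi(g_j)g_j^{-\beta}\cdot w_\alpha(y)\cdot\prod_{(i,l)}\Big(\frac{y_l-y_i}{x_l-x_i}\Big)^\beta\cdot e^{\Phi}.
\end{equation}
The product is over $a\le i\le j<l\le b$ with $(i,l)\ne(j,j+1)$, and
$$\Phi=-\int_u^{g_j}\Psi(T_\alpha^tx)\,dt,\qquad\Psi(z)=\beta\sum_{i\in B}\sum_{l\notin B}\frac{e_i}{z_i-z_l}-\frac\beta{2n}\sum_{i\in B}e_iz_i .$$
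This shows the smoothness at $u=0$. We estimate the factors in turn. Put $\Gamma=\sum_{i\in B}\Gamma_i(h)$. Every finite gap with an endpoint in $B$ satisfies $|\partial_hg_i|\le g_i\Gamma$.

\emph{The exponential.} Since $\sum e_i=0$, in $\Psi$ we may replace $(z_i-z_l)^{-1}$ by $(z_i-z_l)^{-1}-(z_j-z_l)^{-1}$, and $z_i$ by $z_i-z_j$. By \eqref{geo1} and \eqref{geo2}, the terms of the double sum are then $O(1)$ for $|l-j|\le4R$ and $O(R|l-j|^{-2})$ otherwise. Hence $|\Psi(T_\alpha^tx)|\le C_0R^2$, where $C_0$ \emph{does not depend on $\eps$}. Choose $\eps\le r/2$ so that $2\eps C_0\le\gamma/2$. Then $e^\Phi\le W_j^{1/2}$.

For the derivatives, let $z=T_\alpha^tx$. For $i\in B$ and $l\notin B$ we have $|\partial_h(z_i-z_l)|\le|h_i-h_l|+\Gamma$, and \eqref{geo2} gives
$$\sum_{i\in B}\sum_{l\notin B}\frac1{(z_i-z_l)^2}\le CR^3,\qquad\sum_{i\in B}\sum_{l\notin B}\frac{|h_i-h_l|}{(z_i-z_l)^2}\le CR\,\Gamma .$$
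Also $|h_i-h_j|\le R\Gamma$ for $i\in B$. Since $|z_i-z_l|\ge r$, higher powers are bounded in the same way. Therefore
$$|\partial_u^k\Phi|\le CR^3,\qquad|\partial_h\partial_u^k\Phi|\le CR^3\Gamma\qquad(0\le k\le k_0).$$

\emph{The cutoffs.} The factor $\psi(g_j)g_j^{-\beta}$ and each factor of $w_\alpha(y)$ have derivatives $\partial_u^k$ of size $O(1)$ and $\partial_h\partial_u^k$ of size $O(\Gamma)$. Here we use that $\theta$ is constant on $[3r,\infty]$.

\emph{The ratios.} Each ratio in \eqref{fac} is at most $1$. We have $x_l-x_i\ge\eps$, and $y_l-y_i$ is $u$ plus a nonempty sum of gaps of $B$, so that $y_l-y_i\ge d_j+u$. The $k$-th derivative in $u$ of the corresponding factor is
$$\beta(\beta-1)\cdots(\beta-k+1)\,(y_l-y_i)^{\beta-k}(x_l-x_i)^{-\beta}.$$
This is $O(1)$ for $k\le\beta$. For $k=k_0$ it vanishes if $\beta$ is an integer, and it is $O((d_j+u)^{\beta-k_0})$ otherwise. Applying $\partial_h$ multiplies it by $O(\Gamma)$.

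By \eqref{geo1}, the product \eqref{fac} has at most $CR^2$ factors, and at most $CR^2$ triples $\alpha\in I_j$ have $x\in\mathcal A_\alpha$. Powers of $R$ are absorbed by $W_j^{1/2}$. Leibniz' rule now gives (a). It also shows that $\partial_u^{k_0}F_{j,u}$ satisfies \eqref{local} with $\omega(d_j)$ replaced by $1$ if $\beta$ is an integer, and by $(d_j+u)^{\beta-k_0}$ otherwise. In the second case $-1<\beta-k_0<0$, so
$$u^{k_0-1}\int_0^u(d+t)^{\beta-k_0}dt\le Cu^\beta\min(1,u/d)^{k_0-\beta}.$$
In both cases Taylor's formula gives (c).

Part (b) follows from (a) when $d_j\ge r$. If $d_j<r$, the adjacent gap of length $d_j$ lies inside the block, and one of the ratios in \eqref{fac} is at most $(d_j+u)/\eps$.
\end{proof}

\section{Sums of local functions}\label{sums}

In this section we show that a local sum fluctuates like a sum of $n$ independent terms, and that closing a gap changes it only slightly. For $G=\sum G_j$ and $\alpha\in I_i$, put
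$$\Delta_{\alpha,v}G=G\circ T_\alpha^v-G,\qquad\Delta'_{\alpha,v}G=\sum_{j\ne i\pm1}G_j\circ T_\alpha^v-G .$$

\begin{lem}\label{sum}
Let $G$ be $\omega$-local and $\bar\omega=\big(n^{-1}\E\sum_j\omega(d_j)\big)^{1/8}$. For $0<v\le\eps$,
$$\|G-\E G\|_4\le C\bar\omega\sqrt n,\qquad\E\sum_\alpha F_{\alpha,v}(\Delta'_{\alpha,v}G)^2\le C\bar\omega^2n .$$
If $\omega\equiv1$, the second bound also holds with $\Delta$ in place of $\Delta'$.
\end{lem}

\begin{proof}
Let $V_i=\sum_j\omega(d_j)W_j^2\langle i-j\rangle^{-2}$. By Young's inequality, the Cauchy--Schwarz inequality and Lemma \ref{crowd},
\begin{equation}\label{V}
\E\sum_iV_i^4\le C\,\E\sum_j\omega(d_j)W_j^8\le C\bar\omega^4n .
\end{equation}
Since $R_j^2\le CW_j$ and $\sum_i\Gamma_i(h)^2\le C\mathcal E(h)$, the bound \eqref{local} gives
$$|\partial_hG|\le C\sum_iV_i\Gamma_i(h)\le C\Big(\sum_iV_i^2\Big)^{1/2}\mathcal E(h)^{1/2}.$$
The first claim follows from \eqref{BL} and \eqref{V}.

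Now let $\alpha\in I_i$, $x\in\mathcal A_\alpha$ and $j\ne i\pm1$. We claim that
\begin{equation}\label{one}
|G_j(T_\alpha^vx)-G_j(x)|\le CR_i^2\,\omega(d_j)W_j^2\langle i-j\rangle^{-2}.
\end{equation}
Along the segment $z=T_\alpha^tx$, $v\le t\le g_i$, only the $i$-th gap shrinks. So $\omega(d_j(z))\le\omega(d_j(x))$, and \eqref{geo3} holds.

If $|i-j|\le20(R_i+R_j)$, then $\langle i-j\rangle\le41R_iR_j$, and \eqref{one} follows from the first bound in \eqref{local}. Otherwise, consider an index $k$ with $|k-j|\le2R_j(z)\le4R_j$. By \eqref{geo1}, it is at distance at least $|i-j|/2$ from $B$. By \eqref{geo2}, at the point $z$,
$$\Gamma_k(e)\le\sum_{l\in B}\frac1{|l-k|\,|z_l-z_k|}\le CR_i^2\langle i-j\rangle^{-2}.$$
Integrating the second bound in \eqref{local} along the segment proves \eqref{one}.

Sum \eqref{one} over $j$ and use $|G_{i\pm1}|\le CV_i$. This gives $|\Delta'_{\alpha,v}G|\le CR_i^2V_i$. Since $F_{i,v}R_i^4\le CW_i^2$, the second claim follows from the Cauchy--Schwarz inequality, Lemma \ref{crowd} and \eqref{V}. If $\omega\equiv1$, the restriction $j\ne i\pm1$ is not needed in \eqref{one}.
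\end{proof}

We can now find the order of the intensities.

\begin{lem}\label{order}
We have $m(u)\le Cn$ and $A(u,v)\le Cn$ for all $u,v$. There is $s_0=s_0(\beta)\in(0,\eps]$ such that $m(u)\ge cn$ and $A(u,v)\ge cn$ for $u,v\le s_0$.
\end{lem}

\begin{proof}
By Lemma \ref{shape}(a), it suffices to prove the upper bounds for $u,v\le\eps$. There $m(u)=\E F_u\le Cn$. If $|i-j|=1$ and $\alpha\in I_i$, then $d_j(T_\alpha^vx)\le v$. So \eqref{id2}, Lemma \ref{est}(b) and \eqref{geo3} give $m_{ji}(u,v)\le C(u+v)^\beta\E[W_iW_j^2]$. Summing over $i$ and $j$ gives $A\le Cn$.

Next, $\sum_{j\le n-2}(g_j+g_{j+1})\le4X$. By \eqref{max}, for a large constant $C_1$, the expected number of $j$ with $g_j+g_{j+1}\le C_1$ is at least $n/4$. The expected number of $j$ with $\min(g_j,g_{j+1})\le s_0$ is at most $Cns_0^{\beta+1}\le n/8$, if $s_0$ is small. Hence on average at least $n/8$ indices have $g_j,g_{j+1}\in[s_0,C_1]$. By monotonicity, this average is at most $Cm(s_0)$ and at most $CA(s_0,s_0)$. The lower bounds follow.
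\end{proof}

\section{The conditional intensity}\label{upper}

In this section we prove the upper bound in \eqref{main}. Since $D_n\le1$, we may assume that $s\le s_0$. Write $\xi=\xi_s$ and $\Pi=\Pi_s$, and let
$$\hat\Lambda_u=\E[\Lambda_u\mid\xi]\qquad(0<u\le s).$$

\begin{lem}\label{key}
For $u\le s\le s_0$, we have $\|\hat\Lambda_u-\mu(u)\|_2\le Cu^\beta\sqrt{ns^{\beta+1}}$. Moreover, $D_n(s)\le Cs^{\beta+1}$.
\end{lem}

\begin{proof}
The gaps have a joint density and $\mu>0$, so the law of $\xi$ has a density $f$ with respect to $\Pi$. For $Z\in L^4(\PP)$, define
$$\bar Z(\xi)=\E[Z\mid\xi],\qquad\Lambda_u^Z=\sum_\alpha\Lambda_{\alpha,u}\,Z\circ T_\alpha^u .$$
By \eqref{id1} and \eqref{add}, every bounded $H$ satisfies
\begin{equation}\label{camp}
\E\Big[Z\sum_{u\in\xi}H(u,\xi-\delta_u)\Big]=\int_0^s\E[\Lambda_u^ZH(u,\xi)]\,du .
\end{equation}
Comparing with \eqref{mecke}, we obtain for almost every $(u,\eta)$
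$$\mu(u)\,(\bar Zf)(\eta+\delta_u)=f(\eta)\,\E[\Lambda_u^Z\mid\xi=\eta],\qquad\mu(u)f(\eta+\delta_u)=f(\eta)\hat\Lambda_u(\eta).$$
The second identity is the case $Z=1$ of the first. Now apply \eqref{poinc} to $\bar Z\sqrt f$. With the convention $0/0=0$, this gives
\begin{equation}\label{master}
\Var_\Pi(\bar Z\sqrt f)\le\int_0^s\|J_u\|_2^2\,du,\qquad J_u=\frac{\E[\Lambda_u^Z\mid\xi]}{\hat\Lambda_u^{1/2}}-\mu(u)^{1/2}\,\E[Z\mid\xi].
\end{equation}

\emph{Step 1.} Take $Z=1$. Since $0\le\E_\Pi\sqrt f\le1$,
\begin{equation}\label{hell}
\E_\Pi(\sqrt f-1)^2\le2\Var_\Pi\sqrt f\le2\int_0^s\frac{\|\hat\Lambda_u-\mu(u)\|_2^2}{\mu(u)}\,du .
\end{equation}
By Lemmas \ref{est}--\ref{order}, $\|\Lambda_u-\mu(u)\|_4\le Cu^\beta\sqrt n$ and $\mu(u)\asymp nu^\beta$. Conditional expectation is a contraction in $L^4$, so
\begin{equation}\label{four}
\|\Lambda_u^{1/2}-\mu(u)^{1/2}\|_4+\|\hat\Lambda_u^{1/2}-\mu(u)^{1/2}\|_4\le Cu^{\beta/2}.
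\end{equation}
Also, \eqref{hell} gives the first estimate
\begin{equation}\label{first}
\E_\Pi(\sqrt f-1)^2\le Cs^{\beta+1}.
\end{equation}

\emph{Step 2.} Take $Z=F_v-\E F_v$ with $v\le s$, so that $\|Z\|_4\le C\sqrt n$. We decompose
\begin{align*}
J_u={}&\hat\Lambda_u^{-1/2}\,\E\Big[\sum_\alpha\Lambda_{\alpha,u}\Delta_{\alpha,u}Z\Bigm|\xi\Big]
+\hat\Lambda_u^{-1/2}\,\E\big[\Lambda_u^{1/2}(\Lambda_u^{1/2}-\hat\Lambda_u^{1/2})Z\bigm|\xi\big]\\
&+\E\big[(\Lambda_u^{1/2}-\mu(u)^{1/2})Z\bigm|\xi\big].
\end{align*}
The conditional Cauchy--Schwarz inequality cancels the factors $\hat\Lambda_u^{-1/2}$. By Lemma \ref{sum} and \eqref{four},
\begin{align*}
\|J_u\|_2\le{}&\Big(\E\sum_\alpha\Lambda_{\alpha,u}(\Delta_{\alpha,u}Z)^2\Big)^{1/2}\\
&+\big(\|\Lambda_u^{1/2}-\hat\Lambda_u^{1/2}\|_4+\|\Lambda_u^{1/2}-\mu(u)^{1/2}\|_4\big)\|Z\|_4\le Cu^{\beta/2}\sqrt n .
\end{align*}
Hence $\Var_\Pi(\bar Z\sqrt f)\le Cns^{\beta+1}$. To bound the mean, note that $\E_\Pi[\bar Zf]=\E Z=0$. By \eqref{first},
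$$\big(\E_\Pi[\bar Z\sqrt f]\big)^2=\big(\E_\Pi[\bar Z\sqrt f(1-\sqrt f)]\big)^2\le\|Z\|_2^2\,\E_\Pi(\sqrt f-1)^2\le Cns^{\beta+1}.$$
Therefore $\E\bar Z(\xi)^2=\E_\Pi(\bar Z\sqrt f)^2\le Cns^{\beta+1}$. This is the first claim, because $\hat\Lambda_v-\mu(v)=v^\beta\bar Z(\xi)$.

\emph{Step 3.} Inserting the first claim into \eqref{hell} gives $\E_\Pi(\sqrt f-1)^2\le Cs^{2\beta+2}$. Finally, $D_n(s)=\frac12\E_\Pi|f-1|\le(\E_\Pi(\sqrt f-1)^2)^{1/2}$.
\end{proof}

\section{Correlation of two small gaps}\label{pair}

In this section we study the function $K$, which is the source of the lower bounds. By Lemma \ref{ident}, for $0<u,v\le\eps$,
\begin{equation}\label{Kform}
K(u,v)=\Cov(F_u,F_v)+\E\sum_\alpha F_{\alpha,v}\Delta_{\alpha,v}F_u,
\end{equation}
and $K_0$ is given by the same formula with $\Delta'$ in place of $\Delta$. Both expressions are linear in the family $(F_{j,u})_j$. Suppose that $F_u$ is replaced by an $\omega$-local sum. By Lemma \ref{sum} and the Cauchy--Schwarz inequality, the expression with $\Delta'$ is then $O(\bar\omega n)$. When $\omega\equiv1$, the expression with $\Delta$ is $O(n)$.

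\begin{lem}\label{even}
There is $\kappa=\kappa(\beta)>0$ with the following property. For each $0<v\le s_0$ there is an even polynomial $Q_v$ of degree at most $\beta$ such that
$$|K_0(u,v)-Q_v(u)|\le Cnu^{\beta+\kappa}\qquad(0<u\le s_0).$$
\end{lem}

\begin{proof}
Insert the expansion of Lemma \ref{est}(c) into the formula for $K_0$. This gives a polynomial $Q_v$ of degree at most $\beta$ and a remainder $O(\bar\omega nu^\beta)$. By Lemma \ref{order},
$$\bar\omega^8\le u^{(k_0-\beta)/2}+n^{-1}\E\#\{j:d_j\le\sqrt u\}\le Cu^{(k_0-\beta)/2}.$$
So we can take $\kappa=(k_0-\beta)/16$. For fixed $n$ and $v$, Lemma \ref{shape}(b) shows that $Q_v$ differs from an even polynomial by $o(u^\beta)$ as $u\to0$. Hence its odd coefficients vanish.
\end{proof}

\begin{lem}\label{neg}
Let $\beta\in\{1,2\}$. There is $s_1\in(0,s_0]$ such that $K(u,v)\le-cn$ for $u,v\le s_1$.
\end{lem}

\begin{proof}
By Lemma \ref{est}(a), the sum $(F_u-F_{u'})/(u-u')$ is local. So \eqref{Kform} gives $|K(u,v)-K(u',v)|\le Cn|u-u'|$. Since $K$ is symmetric and continuous, $K(u,v)\le K(0,0)+Cn(u+v)$. It remains to show that $K(0,0)\le-cn$. At $u=v=0$ the adjacent gaps do not contribute, and each closed gap becomes a particle of charge two.

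For $\beta=1$, the scaling $x=\sqrt{2n}\lambda$ and \eqref{part} give
\begin{align}
m(0)&=\frac1{2n}\,\frac{n!}{(n-2)!}\,\frac{\mathcal Z_{n-2,1}}{\mathcal Z_{n,0}}=\frac{n-1}8,\label{m0}\\
\sum_{i\ne j}m_{ji}(0,0)&=\frac1{(2n)^2}\,\frac{n!}{(n-4)!}\,\frac{\mathcal Z_{n-4,2}}{\mathcal Z_{n,0}}=\frac{(n-1)(n-2)(n-3)}{64n}.\nonumber
\end{align}
Thus $K(0,0)=-(n-1)(2n-3)/(32n)$.

For $\beta=2$, let $\varphi(y)\in\R^n$ be the vector of the first $n$ orthonormal Hermite functions for the weight $e^{-y^2/(2n)}$. The correlation functions of GUE are the Gram determinants $|\varphi(y_1)\wedge\dots\wedge\varphi(y_k)|^2$. Hence $m(0)=\int\sigma(y)dy$, where $\sigma=|\varphi\wedge\varphi'|^2$, and
$$\sum_{i\ne j}m_{ji}(0,0)=\iint|\varphi(y)\wedge\varphi'(y)\wedge\varphi(z)\wedge\varphi'(z)|^2\,dy\,dz .$$
Replace each $\varphi'$ by its component orthogonal to $\varphi$ at the same point, and put $\hat\varphi=\varphi/|\varphi|$. By the Hadamard--Fischer inequality, the integrand is at most $\sigma(y)\sigma(z)\big(1-(\hat\varphi(y)\cdot\hat\varphi(z))^2\big)$. The symmetric $n\times n$ matrix $M=\int\sigma\hat\varphi\hat\varphi^Tdy$ has trace $m(0)$. So by Lemma \ref{order},
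$$K(0,0)\le-\tr M^2\le-m(0)^2/n\le-cn. \qedhere$$
\end{proof}

For Theorem \ref{thm1} we also need the first correction to the intensity.

\begin{lem}\label{goe}
For $\beta=1$ and $u\le1$, we have $1-u^2/2\le m(u)/m(0)\le1-u^2/64$.
\end{lem}

\begin{proof}
The integrand of \eqref{mid} is a product of nonnegative, nonincreasing, convex functions of $u^2$. So $m$ is convex in $u^2$. Since $\int_0^\infty um(u)du=n-1$, monotonicity and \eqref{m0} give $m(\sqrt{32})\le(n-1)/16=m(0)/2$. The upper bound follows by convexity.

For fixed $x'$, put $\Theta(y)=e^{-y^2/(4n)}\prod_l(y-x'_l)$. Up to a factor that depends only on $x'$, the integrand of \eqref{mid} equals $\Theta^2$ at $u=0$, and in general it is at least
$$\Theta^2\Big(1-\frac{u^2}{8n}-\frac{u^2}4\sum_l\frac1{(y-x'_l)^2}\Big)=\Theta^2-\frac{u^2}4\big(\Theta'^2-\Theta\Theta''\big).$$
By \eqref{bern}, the integral of this over $y$ is at least $(1-u^2/2)\int\Theta^2$.
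\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{last}

The upper bound in Theorem \ref{thm2} is Lemma \ref{key}. We prove its two lower bounds, and then deduce Theorem \ref{thm1} and Corollary \ref{cor}.

\subsection{The lower bound for every $\beta$}
For $v>0$, the function $u\mapsto(u+v)^\beta$ does not agree with an even polynomial on any interval of $\R_+$. So there are $\phi_1,\phi_2\in C_c^\infty((\frac12,1))$ such that
$$\int\phi_1(u)u^{\beta+2k}du=0\quad(0\le2k\le\beta),\qquad\iint\phi_1(u)\phi_2(v)\big(uv(u+v)\big)^\beta du\,dv=1 .$$
For $t\le\min(s,s_0)$ and $k=1,2$, let $Y_k$ be $\sum_j\phi_k(g_j/t)$ minus its mean. These are functions of $\xi_s$. By \eqref{cov}, Lemma \ref{even} and the monotonicity of $A$,
$$\E[Y_1Y_2]-\E_{\Pi_s}[Y_1Y_2]=t^{3\beta+2}\Big(A(t,t)+O\big(A(\tfrac t2,\tfrac t2)-A(t,t)\big)+O(nt^\kappa)\Big).$$
Take a small constant $s_2\le s_0$ and a large integer constant $M$. Since $A\le Cn$, one of the values $t=2^{-i}\min(s,s_2)$, $0\le i<M$, satisfies $A(\frac t2,\frac t2)-A(t,t)\le Cn/M$. Since $A(t,t)\ge cn$, for this $t$ we get
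\begin{equation}\label{diff}
\E[Y_1Y_2]-\E_{\Pi_s}[Y_1Y_2]\ge cns^{3\beta+2}.
\end{equation}

We have $|\partial_h\phi_k(g_j/t)|\le C|\partial_hg_j|/g_j\le C\Gamma_j(h)$, so the sums $\sum_j\phi_k(g_j/t)$ are local, uniformly in $t$. Lemma \ref{sum} gives $\E Y_k^4\le Cn^2$. The same bound holds under $\Pi_s$, whose total intensity is less than $n$. By the Cauchy--Schwarz inequality, the left side of \eqref{diff} is at most $CnD_n(s)^{1/2}$. This proves the lower bound in \eqref{main}.

\subsection{The sharp lower bound for GOE and GUE}
Let $\beta\in\{1,2\}$, $s\le s_1$ and $ns^{\beta+1}\ge1$. Put
$$N=\xi_s([0,s]),\qquad\nu=\E N\asymp ns^{\beta+1},\qquad Y=\frac{N-\nu}{\sqrt\nu},\qquad\hat\nu=\int_0^s\hat\Lambda_u\,du .$$
Then $\E\hat\nu=\nu$. By Lemma \ref{key}, \eqref{cov} and Lemma \ref{neg},
\begin{equation}\label{nuhat}
\|\hat\nu-\nu\|_2\le Cs^{\beta+1}\sqrt\nu,\qquad\E Y^2\le1 .
\end{equation}
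By \eqref{camp}, $\E[N\phi(N-1)]=\E[\hat\nu\phi(N)]$ for every function $\phi$ on $\mathbb Z$.

Let $\rho$ be a compactly supported Lipschitz function, and take $\phi(k)=\rho((k-\nu)/\sqrt\nu)$. For $\nu'>0$, the function
$$k\phi(k-1)-\nu'\phi(k)=(k-\nu)\phi(k-1)+\nu\big(\phi(k-1)-\phi(k)\big)+(\nu-\nu')\phi(k)$$
has mean zero under the Poisson law $\mathrm{Po}(\nu')$. It is bounded by $C_\rho(\sqrt\nu+|\nu-\nu'|)$. Therefore
\begin{equation}\label{stein}
\dtv(N,\mathrm{Po}(\nu'))\ge c_\rho\frac{|\E[(\hat\nu-\nu')\rho(Y)]|}{\sqrt\nu+|\nu-\nu'|}.
\end{equation}

We apply this with $\nu'=\nu$ and $\rho(y)=y\rho_M(y)$, where $\rho_M(y)=\min(1,(2-|y|/M)_+)$. First, by Lemma \ref{neg},
\begin{equation}\label{deficit}
\E[(\hat\nu-\nu)Y]=\frac{\E[N(N-1)]-\nu^2}{\sqrt\nu}=\frac1{\sqrt\nu}\iint_{[0,s]^2}(uv)^\beta K\le-cs^{\beta+1}\sqrt\nu .
\end{equation}
Let $Y'$ be a standardized $\mathrm{Po}(\nu)$ variable. Then $\E Y'^4\le C$, since $\nu\ge c$. Using $\E Y^2\le1=\E Y'^2$, and comparing the bounded function $\min(y^2,M^2/2)$ under the two laws, we find
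\begin{align*}
\E[Y^2;|Y|>M]&\le2\E(Y^2-M^2/2)_+\\
&\le2\E(Y'^2-M^2/2)_++M^2D_n(s)\le CM^{-2}+CM^2s^{\beta+1}.
\end{align*}
Fix $M$ large, and then a small constant $s_3\le s_1$. For $s\le s_3$, the norm $\|\rho(Y)-Y\|_2$ is so small that, by \eqref{nuhat}, the bound \eqref{deficit} remains true with $\rho(Y)$ in place of $Y$ and $c/2$ in place of $c$. Now \eqref{stein} gives $D_n(s)\ge cs^{\beta+1}$. For $s\ge s_3$ this already follows from \eqref{main}. Theorem \ref{thm2} is proved.

\subsection{Proof of Theorem \ref{thm1}}
The distance is at most one and is nondecreasing in $L$, so we may assume that $1\le L\le n^{1/3}$. In the variables $x$, the window is $[0,s]$ with $s=L\sqrt{2/n}$, and $s\le s_1$ for $n\ge n_0$. The process $\chi$ becomes the Poisson process with intensity $\mu_\infty(u)=nu/8$. By \eqref{m0} and Lemma \ref{goe},
\begin{equation}\label{rel}
\frac{u^2}{64}\le1-\frac{\mu(u)}{\mu_\infty(u)}\le\frac1n+\frac{u^2}2\le s^2\qquad(u\le s).
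\end{equation}

The Hellinger affinity of two Poisson laws with intensities $\mu$ and $\mu_\infty$ is $\exp(-\frac12\int(\sqrt\mu-\sqrt{\mu_\infty})^2)$. Hence their total variation distance on $[0,s]$ is at most
$$\Big(\int_0^s(\sqrt\mu-\sqrt{\mu_\infty})^2\Big)^{1/2}\le s^2\Big(\int_0^s\mu_\infty\Big)^{1/2}\le CL^3/n .$$
Adding $D_n(s)\le CL^2/n$ gives the upper bound.

For the lower bound, use \eqref{stein} with $\nu'=L^2/8$ and $\rho=\rho_M$. By \eqref{rel}, $\nu\asymp L^2$ and $\nu'-\nu\asymp L^2s^2$. In particular $\nu'-\nu\le CL$. Chebyshev's inequality gives $\|1-\rho_M(Y)\|_2\le1/M$. For a large constant $M$, \eqref{nuhat} then yields
\begin{align*}
\E[(\hat\nu-\nu')\rho_M(Y)]&=(\nu-\nu')\E\rho_M(Y)+\E[(\hat\nu-\nu)(\rho_M(Y)-1)]\\
&\le-cL^2s^2+CLs^2/M\le-cL^2s^2/2 .
\end{align*}
So the distance is at least $cLs^2\ge cL^3/n$. This completes the proof of Theorem \ref{thm1}.

\subsection{Proof of Corollary \ref{cor}}
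Apply the increasing map $u\mapsto nu^2/16$ in case (a), and $u\mapsto\nu_n(u)$ in case (b). Each sends the relevant Poisson process to one of rate one. Let $a(k)$ be the distance in the statement, and let $b(T)$ be the distance between the transformed processes on $[0,T]$.

The window determines the first $k$ points when it contains at least $k$ points. Otherwise, the first $k$ points determine the window. By coupling,
$$a(k)\le b(T)+\PP(\pi_k>T),\qquad b(T)\le a(k)+\PP(\pi_k\le T).$$
By Theorems \ref{thm1} and \ref{thm2} and Lemma \ref{order}, along any subsequence $b(T_n)\to0$ if and only if $T_n=o(n^{2/3})$ in case (a), and $T_n=o(n)$ in case (b). If $k$ is below the threshold, choose $T$ below it with $T/k\to\infty$ and use the first inequality. Otherwise, pass to a subsequence on which $k$ is at least a constant multiple of the threshold, take $T=k/2$ and use the second. \qed

\end{document}
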